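\documentclass[11pt]{amsart}
\usepackage[hmargin=2.6cm,bmargin=2.55cm,tmargin=3.05cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\numberwithin{figure}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}

\title{A short proof of the Ashbaugh--Benguria bound for Dirichlet trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    We give a short variational proof of a theorem of Harrell, Kennedy and Ramos: on a compact metric tree with Dirichlet leaves, the second eigenvalue of the Laplacian is at most four times the first, with equality exactly for intervals and equilateral stars. We build a test function by integrating the first eigenfunction along a path between two leaves, apply the Cauchy--Schwarz inequality once, and sum over paths which cover each edge twice. The case of equality is read off from the same computation. We also deduce their bound on the effect of a single Neumann leaf, and their inequality $\lambda_{2k} \leq 4\lambda_k$.
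\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The purpose of this note is to show that the sharp bound on the ratio of the first two Dirichlet eigenvalues of a metric tree follows from a direct test function argument.

For the Dirichlet Laplacian on a bounded domain in $\R^d$, the estimate $\lambda_2/\lambda_1 \leq 1+4/d$ goes back to Payne, P\'olya and Weinberger (PPW) \cite{PPW56}, whose test functions were products of the first eigenfunction with the coordinates. Their conjecture that balls maximize the ratio was settled by Ashbaugh and Benguria \cite{AB92}.

On general metric graphs the ratio is unbounded, as Demirel and Harrell showed \cite{DH10}. Universal bounds do hold on \emph{Dirichlet trees}, which carry Dirichlet conditions at their leaves and Kirchhoff conditions elsewhere. For these, Nicaise \cite[Th\'eor\`eme~4.3]{N87} adapted the PPW method to obtain $\lambda_2/\lambda_1 \leq 2+\sqrt{5}$; see also \cite{BHY24}. The optimal constant was found recently by Harrell, Kennedy and Ramos \cite{HKR26}. We have two aims:
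\begin{enumerate}
    \item to reprove their main theorem, including the case of equality, from the variational characterization of the eigenvalues alone;
    \item to derive from it the other two sharp inequalities for trees in \cite{HKR26}.
\end{enumerate}

\subsection{The sharp bound for the first two eigenvalues}

The result in question is \cite[Theorem~1.2]{HKR26}. Here and below, vertices of degree two are suppressed.

\begin{theorem}[Harrell--Kennedy--Ramos]
\label{thm:main}
    Every compact Dirichlet tree $\Gamma$ satisfies
    \begin{displaymath}
        \frac{\lambda_2(\Gamma)}{\lambda_1(\Gamma)} \leq 4.
    \end{displaymath}
    Equality holds precisely when $\Gamma$ is an interval or an equilateral star.
\end{theorem}

The proof in \cite{HKR26}, the only earlier one we know of, is an induction on the number of edges. It maximizes an auxiliary ratio over the edge lengths, using continuity of the eigenvalues as edges collapse. It then analyzes critical points through a Hadamard formula, and rules out nondegenerate maximizers by surgery on a pendant star and two trigonometric lemmas. Surgery is also the method of the subsequent work \cite{HMO26} on Neumann trees.

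The proof in Section~\ref{sec:main} needs none of these steps. Let $\psi$ be the first eigenfunction. We run the PPW argument with the coordinate replaced by a primitive of $\psi$ along a path $P$ between two leaves, which gives
\begin{equation}
\label{eq:path}
    (\lambda_2-\lambda_1)\int_P \psi^4 \leq 9 \int_P \psi^2(\psi')^2.
\end{equation}
Summing over suitable paths replaces $P$ by $\Gamma$, and the right-hand side then equals $3\lambda_1\int_\Gamma\psi^4$.

Both steps have precedents. Ashbaugh and Benguria \cite{AB87} proved $\lambda_2/\lambda_1 \leq 4$ for Schr\"odinger operators with nonnegative potential on an interval by the commutation method. On an interval, \eqref{eq:path} is what results from inserting $\psi^2$ into the Rayleigh quotient of the commuted operator, so it should be regarded as a version of their argument. The idea of averaging over several multipliers on a tree, so that all edges receive equal weight, comes from \cite{N87,DH10} (see also \cite[Section~5]{BHY24}), where the multipliers are edgewise affine. Our contribution is the observation that the sharp one-dimensional estimate holds along each path of a tree, and can therefore be averaged.

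\subsection{Neumann leaves and higher eigenvalues}

Denote by $\tau_k(\Gamma)$ the eigenvalues obtained when one arbitrarily chosen leaf of $\Gamma$ is given a Neumann condition instead of a Dirichlet condition. The following statement is \cite[Theorem~1.3]{HKR26}. There it is the main step towards Theorem~\ref{thm:main}; here it is a consequence, by reflection.

\begin{corollary}
\label{cor:neumann}
    Every compact tree $\Gamma$ satisfies $\lambda_1(\Gamma) \leq 4\tau_1(\Gamma)$, and equality holds precisely when $\Gamma$ is an interval.
\end{corollary}

We also recover \cite[Theorem~1.4]{HKR26}.

\begin{corollary}
\label{cor:doubling}
    Every compact Dirichlet tree $\Gamma$ satisfies $\lambda_{2k}(\Gamma) \leq 4\lambda_k(\Gamma)$ for all $k \geq 1$.
\end{corollary}

As in \cite{HKR26}, and in the doubling scheme of \cite{AB94} for domains, this is proved by cutting at zeros of an eigenfunction. In Section~\ref{sec:higher} we make one cut at a time, which avoids both the generic nodal count and the perturbation of edge lengths.

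\section{Notation and preliminaries}
\label{sec:prelim}

\subsection{Metric trees and their Laplacians}

Let $\Gamma$ be a connected metric tree with finitely many edges, each of finite positive length. Every vertex is either a \emph{leaf} (of degree one) or a \emph{branch vertex} (of degree at least three). All functions are real-valued. We write $H^1_0(\Gamma)$ for the space of continuous functions on $\Gamma$ which are $H^1$ on each edge and vanish at the leaves.

The Dirichlet Laplacian is the operator in $L^2(\Gamma)$ associated with the form $\int_\Gamma f'h'$ on $H^1_0(\Gamma)$. Functions in its domain satisfy the Kirchhoff condition: their outgoing derivatives sum to zero at every point other than a leaf. Its spectrum consists of eigenvalues $0<\lambda_1<\lambda_2\leq\ldots$, which are given by the min-max principle, and the first eigenfunction $\psi$ may be chosen strictly positive away from the leaves. For this standard background see \cite{BK13} and \cite[Section~2]{BHY24}.

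\subsection{Two consequences of the eigenvalue equation}

We have $\int_\Gamma \psi' f' = \lambda_1\int_\Gamma \psi f$ for all $f \in H^1_0(\Gamma)$. The choice $f=\psi^3$ gives
\begin{equation}
\label{eq:quartic}
    3\int_\Gamma \psi^2(\psi')^2 = \lambda_1\int_\Gamma \psi^4.
\end{equation}
Next, let $g$ be continuous on $\Gamma$ and $C^1$ on each closed edge. Since $((g\psi)')^2 = \psi'(g^2\psi)' + (g')^2\psi^2$, the choice $f=g^2\psi$ gives
\begin{displaymath}
    \int_\Gamma ((g\psi)')^2 = \lambda_1\int_\Gamma g^2\psi^2 + \int_\Gamma (g')^2\psi^2.
\end{displaymath}
If $g\psi$ is orthogonal to $\psi$, the left-hand side is at least $\lambda_2\int_\Gamma g^2\psi^2$. This is the classical gap estimate (cf.\ \cite[Section~2]{BHY24}):
\begin{equation}
\label{eq:gap}
    (\lambda_2-\lambda_1)\int_\Gamma g^2\psi^2 \leq \int_\Gamma (g')^2\psi^2
    \qquad\text{whenever } \int_\Gamma g\psi^2=0.
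\end{equation}

\section{The Ashbaugh--Benguria bound for Dirichlet trees}
\label{sec:main}

The paths we need come from the familiar walk around a tree drawn in the plane; see Figure~\ref{fig:cover}.

\begin{lemma}
\label{lem:cover}
    There are simple paths $P_1,\ldots,P_D$ in $\Gamma$, each joining two distinct leaves, such that every edge lies in $P_i$ for exactly two indices $i$.
\end{lemma}

\begin{proof}
    Order the edges cyclically at each branch vertex. Start one walk from each leaf, and on reaching a branch vertex always leave by the next edge in the cyclic order. Such a walk never turns back, so in a finite tree it is a simple path ending at another leaf. Running the rule backwards from any oriented edge leads, for the same reason, to a uniquely determined leaf. Hence each edge is traversed exactly once in each direction.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
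\draw[thick] (-1.2,1.2) -- (0,0) -- (-1.2,-1.2);
\draw[thick] (4.2,1.2) -- (3,0) -- (4.2,-1.2);
\draw[thick] (0,0) -- (3,0);
\draw[fill] (0,0) circle (1.5pt);
\draw[fill] (3,0) circle (1.5pt);
\draw[thick,fill=white] (-1.2,1.2) circle (2pt);
\draw[thick,fill=white] (-1.2,-1.2) circle (2pt);
\draw[thick,fill=white] (4.2,1.2) circle (2pt);
\draw[thick,fill=white] (4.2,-1.2) circle (2pt);
\draw[dashed,->] (-1.05,1.35) -- (0.1,0.2) -- (2.9,0.2) -- (4.05,1.35);
\draw[dashed,->] (4.35,1.05) -- (3.3,0) -- (4.35,-1.05);
\draw[dashed,->] (4.05,-1.35) -- (2.9,-0.2) -- (0.1,-0.2) -- (-1.05,-1.35);
\draw[dashed,->] (-1.35,-1.05) -- (-0.3,0) -- (-1.35,1.05);
\node at (1.5,0.6) {$P_1$};
\node at (4.2,0) {$P_2$};
\node at (1.5,-0.6) {$P_3$};
\node at (-1.2,0) {$P_4$};
\end{tikzpicture}
\caption{The paths of Lemma~\ref{lem:cover} on a tree with four leaves.}
\label{fig:cover}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
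    \emph{The inequality.} Let $P$ be one of the paths of Lemma~\ref{lem:cover}, parametrized by arc length, and put
    \begin{displaymath}
        A_P = \int_P \psi^4 > 0, \qquad B_P = \int_P \psi^2(\psi')^2.
    \end{displaymath}
    Define a continuous function $g$ on $\Gamma$ by
    \begin{displaymath}
        g'=\psi \ \text{ along } P, \qquad g'=0 \ \text{ off } P, \qquad \int_\Gamma g\psi^2=0.
    \end{displaymath}
    This is possible because each component of $\Gamma\setminus P$ is attached to $P$ at a single point; the last condition just fixes the additive constant. Note that $\int_\Gamma (g')^2\psi^2 = A_P$. Since $g\psi^3$ is continuous along $P$ and vanishes at both ends, integration by parts gives
    \begin{displaymath}
        A_P = \int_P g'\psi^3 = -3\int_P (g\psi)(\psi\psi').
    \end{displaymath}
    By the Cauchy--Schwarz inequality and \eqref{eq:gap},
    \begin{equation}
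    \label{eq:chain}
        A_P^2 \leq 9B_P\int_P g^2\psi^2 \leq 9B_P\int_\Gamma g^2\psi^2 \leq \frac{9B_PA_P}{\lambda_2-\lambda_1}.
    \end{equation}
    Thus $(\lambda_2-\lambda_1)A_P \leq 9B_P$, which is \eqref{eq:path}. Summing over $P_1,\ldots,P_D$, dividing by two and using \eqref{eq:quartic}, we find
    \begin{displaymath}
        (\lambda_2-\lambda_1)\int_\Gamma \psi^4 \leq 9\int_\Gamma \psi^2(\psi')^2 = 3\lambda_1\int_\Gamma\psi^4.
    \end{displaymath}
    Hence $\lambda_2 \leq 4\lambda_1$.

    \emph{The case of equality.} Suppose that $\lambda_2=4\lambda_1$. Then equality holds throughout \eqref{eq:chain} for each $P=P_i$. Equality in the second step forces $g=0$ off $P$, and so, by continuity, at every branch vertex on $P$. But $g$ is strictly increasing along $P$, so $P$ contains at most one branch vertex. As the paths cover $\Gamma$, no edge joins two branch vertices. Thus $\Gamma$ is an interval or a star.

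    Suppose it is a star, with center $v$. Equality in the first step of \eqref{eq:chain} shows that $\psi'$ is a constant multiple of $g$ along $P$. Since $g(v)=0$, the derivative of $\psi$ at $v$ vanishes on both edges of $P$, and hence on every edge of $\Gamma$. On an edge $[0,\ell_e]$ with its leaf at $0$, the function $\psi$ is a multiple of $\sin(\sqrt{\lambda_1}\,x)$ which is positive on $(0,\ell_e]$ and has zero derivative at $\ell_e$. Therefore $\ell_e=\pi/(2\sqrt{\lambda_1})$ for every edge $e$.

    Conversely, take a star with $m\geq2$ edges of length $\ell$, the case $m=2$ being an interval. An eigenfunction with eigenvalue $\omega^2$ equals $a_e\sin(\omega x)$ on the edge $e$. The conditions at the center hold exactly when either $\cos(\omega\ell)=0$ and all $a_e$ are equal, or $\sin(\omega\ell)=0$ and $\sum_e a_e=0$. Hence $\lambda_1=\pi^2/(4\ell^2)$ and $\lambda_2=\pi^2/\ell^2$.
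\end{proof}

\section{Further bounds for trees}
\label{sec:higher}

\begin{proof}[Proof of Corollary~\ref{cor:neumann}]
    Glue two copies of $\Gamma$ together at the Neumann leaf to form a Dirichlet tree $\widetilde\Gamma$. Splitting functions into even and odd parts shows that the spectrum of $\widetilde\Gamma$ consists of the $\tau_k(\Gamma)$ together with the $\lambda_k(\Gamma)$, counted with multiplicity. The form domains of these two problems on $\Gamma$ differ by one linear condition, so $\tau_1(\Gamma)\leq\lambda_1(\Gamma)\leq\tau_2(\Gamma)$ by the min-max principle. Hence $\lambda_1(\widetilde\Gamma)=\tau_1(\Gamma)$ and $\lambda_2(\widetilde\Gamma)=\lambda_1(\Gamma)$, and Theorem~\ref{thm:main} gives the inequality.

    Since $\widetilde\Gamma$ has twice as many branch vertices as $\Gamma$, it cannot have exactly one. Equality therefore holds if and only if $\widetilde\Gamma$, and so $\Gamma$, is an interval.
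\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:doubling}]
    Let $n_\Gamma(\lambda)$ be the number of eigenvalues of $\Gamma$ not exceeding $\lambda$. It suffices to show that $n_\Gamma(4\lambda)\geq 2n_\Gamma(\lambda)$ for all Dirichlet trees and all $\lambda>0$. We use induction on $n=n_\Gamma(\lambda)$. The case $n=0$ is trivial, and $n=1$ is Theorem~\ref{thm:main}.

    Let $n\geq2$. We may assume that $\lambda=\lambda_n(\Gamma)$. A corresponding eigenfunction $\varphi$ is orthogonal to $\psi$, so it changes sign. Let $v$ be its first zero on a simple path from a point where $\varphi>0$ to a point where $\varphi<0$. Then $v$ is not a leaf, and $\varphi$ has nonzero derivative at $v$ on the side from which the path arrives. By the Kirchhoff condition, the same is true in a second direction. Cut $\Gamma$ at $v$ into Dirichlet trees $\Gamma_1,\ldots,\Gamma_d$, numbered so that these two directions lead into $\Gamma_1$ and $\Gamma_2$. Then $\lambda$ is an eigenvalue of both $\Gamma_1$ and $\Gamma_2$.

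    The direct sum of the Laplacians on the $\Gamma_i$ has form domain $H_v=\{f\in H^1_0(\Gamma): f(v)=0\}$. Thus, by the min-max principle,
    \begin{equation}
    \label{eq:bracket}
        \sum_i n_{\Gamma_i}(\mu)\leq n_\Gamma(\mu) \qquad\text{for all } \mu>0.
    \end{equation}
    We claim that equality holds at $\mu=\lambda$. Write $q(f,h)=\int_\Gamma (f'h'-\lambda fh)$, and let $E$ be the span of the first $n$ eigenfunctions of $\Gamma$. Then $q(f,f)\leq0$ on $E$, and $\dim(E\cap H_v)\geq n-1$. Let $\varphi_1\in H_v$ equal $\varphi$ on $\Gamma_1$ and zero elsewhere. As it is an eigenfunction on $\Gamma_1$, we have $q(\varphi_1,f)=0$ for all $f\in H_v$. As it violates the Kirchhoff condition at $v$, it is not in $E$. So $q(f,f)\leq 0$ on the subspace $(E\cap H_v)\oplus\R\varphi_1$ of $H_v$, whose dimension is at least $n$. This proves the claim.

    The numbers $n_{\Gamma_i}(\lambda)$ thus add up to $n$, and at least two of them are positive, so each is less than $n$. By \eqref{eq:bracket} and the induction hypothesis,
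    \begin{displaymath}
        n_\Gamma(4\lambda)\geq\sum_i n_{\Gamma_i}(4\lambda)\geq 2\sum_i n_{\Gamma_i}(\lambda)=2n. \qedhere
    \end{displaymath}
\end{proof}

\end{document}
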